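\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}

\title{Type V singularities without an ansatz and without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At a type V singularity the barotropic index diverges while the scale factor, density and pressure stay finite. Conditions for its occurrence have so far been obtained in FLRW spacetimes, from an assumed scale factor or a power expansion, and it has been argued that $F(R)$ gravity removes it for equations of state $p=-\rho-f(\rho)$. We give necessary and sufficient conditions, for general $f$, in general relativistic, Chern-Simons, asymptotically safe and $F(R)$ cosmologies. In $F(R)$ gravity the singularity occurs exactly when $\int_0d\rho/|f|$ converges, and then for an open set of FLRW data. We then drop all symmetry. If $f$ behaves as $\rho^\alpha$ with $0\le\alpha<1$, every analytic solution of the vacuum constraints with nowhere vanishing mean curvature is attained at a type V singularity, both in general relativity and in $F(R)$ gravity. Conversely, if the pressure vanishes on a regular type V hypersurface, the fluid must be exactly irrotational and the hypersurface must carry vacuum data. So $F(R)$ gravity does not remove these singularities, while an arbitrarily small vorticity excludes the regular ones with vanishing pressure.
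\end{abstract}

\section{Introduction}

The discovery of cosmic acceleration brought exotic fluids and modified gravity into cosmology, and with them singularities at finite time that differ from the big bang. These are usually sorted as follows \cite{NOT,deHaro}.
\begin{itemize}
\item Type I: the scale factor $a$, the density $\rho$ and the pressure $p$ all diverge.
\item Type II: $a$ and $\rho$ have finite limits, while $p$ or the curvature diverges.
\item Type III: $a$ has a finite limit, while $\rho$ and $p$ diverge.
\item Type IV: only higher derivatives of the Hubble rate $H$ diverge.
\item Type V: $a$ has a finite positive limit and $\rho$, $p$ have finite limits, but $|w|=|p/\rho|\to\infty$.
\end{itemize}
For type V we use the definition of \cite{Trivedi}, which forces $\rho\to0$ and overlaps with type IV. We call the singularity \emph{strict} if also $p\to0$, and \emph{smooth} if all derivatives of the metric stay finite. The original $w$-singularities of D\k{a}browski and Denkiewicz \cite{DD} are meant to have both properties.

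Fern\'andez-Jambrina \cite{FJ} characterized type V singularities among flat FLRW scale factors with a generalized power expansion. Nojiri, Odintsov and Tsujikawa \cite{NOT} integrated the Friedmann equations of general relativity for
\begin{equation}\label{eos}
p=-\rho-f(\rho),
\end{equation}
and found that for $f\propto\rho^\alpha$ with $0<\alpha<1/2$ the density and pressure vanish in finite time. Power expansions of the equation of state and of modified Friedmann equations were classified in \cite{FJL}. In $F(R)$ gravity, the possibility of $w$-singularities was mentioned in \cite{DD}, divergences of the index of the \emph{effective} dark energy were found in \cite{AT}, and fluid-driven singularities of types I--IV were studied for an $R^2$ correction in \cite{Carlson}.

Our starting point is the work of Trivedi \cite{Trivedi}, which continues \cite{Trivedi0}. It considers \eqref{eos}, called there an inhomogeneous equation of state, with
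\begin{equation}\label{two}
f=\rho^\alpha\qquad\text{or}\qquad f=C(\rho_o-\rho)^{-\gamma},\quad C,\rho_o>0,
\end{equation}
in four backgrounds. It inserts an exponential scale factor, lists the parameters for which $w$ diverges, and concludes that the $F(R)$ background has no type V singularities. That scale factor is not required to solve the continuity equation, so it need not describe the evolution of the fluid.

All these results concern FLRW spacetimes. Series solutions without symmetry are known near type II singularities \cite{BCT}, but we know of no corresponding result for type V.

Here we solve the equations without assuming a scale factor. Theorem \ref{t1} is an elementary extension of the quadratures of \cite{NOT}, and supplies the occurrence conditions for algebraic Friedmann equations. Theorem \ref{t2} treats the full fourth-order equations and reverses the $F(R)$ conclusion of \cite{Trivedi}. The main results are Theorems \ref{t3} and \ref{t4}, which construct type V singularities without any symmetry and show what restricts them. Section 2 describes the backgrounds, Section 3 contains the theorems and proofs, and Section 4 concludes.

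\section{The cosmologies under study}

We set $8\pi G=1$, except where $G$ runs. Since $w=-1-f/\rho$, a type V singularity is possible only if
\begin{equation}\label{E}
f\text{ has a finite limit and }|f(\rho)|/\rho\to\infty\quad\text{as }\rho\to0^+ .
\end{equation}
We assume \eqref{E} throughout, with $f$ of class $C^1$ and nonzero on $(0,\rho_1]$, and we consider densities in this interval. The question is whether the dynamics reaches $\rho=0$. Put
\begin{equation}\label{I}
I=\int_0^{\rho_1}\frac{d\rho}{|f(\rho)|},\qquad
n(\rho)=\exp\Big(-\int_0^\rho\frac{d\rho'}{f(\rho')}\Big)\quad\text{when }I<\infty .
\end{equation}
The function $n$ is the particle density, normalized by $n(0)=1$.

Several flat FLRW backgrounds have the form
\begin{equation}\label{alg}
H=\pm\mathcal H(\rho),\qquad \dot\rho=3\kappa Hf(\rho),
\end{equation}
with $\mathcal H$ positive, continuous and bounded on $(0,\rho_1]$, and $\kappa>0$ constant. General relativity has $\mathcal H^2=\rho/3$ and $\kappa=1$. The Chern-Simons equation $H^2-\xi H^4=\rho/3$, $\xi>0$, has $\kappa=1$ and two branches,
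\[
\mathcal H_\pm^2=\frac{1\pm\sqrt{1-4\xi\rho/3}}{2\xi}.
\]

In the asymptotically safe cosmology of \cite{Trivedi} the cutoff is proportional to $H$, so $G\propto H^{-2}$ and $\Lambda=\nu H^2$ with a constant $\nu<3$. The Friedmann equation $(3-\nu)H^2=8\pi G\rho$ gives $\mathcal H\propto\rho^{1/4}$. The Bianchi identity reads
\[
\dot\rho-3Hf=-\frac{\dot\Lambda+8\pi\rho\dot G}{8\pi G}=\frac{3-2\nu}{2(3-\nu)}\,\dot\rho ,
\]
which is \eqref{alg} with $\kappa=2(3-\nu)/3$.

The $F(R)$ model of \cite{Trivedi} is $F=R-m^4/R$ \cite{CDTT}. It is represented there by an algebraic Friedmann equation which, solved for $H^2$, is
\begin{equation}\label{red}
\mathcal H^2=\frac{m^2(12m^2+11\rho)}{16(9m^2+\rho)},\qquad\kappa=1 .
\end{equation}
We cover \eqref{red}, but the actual field equations are of fourth order. Let $F$ be any analytic function with $F'>0$ and $F''\ne0$ on an open interval $\mathcal J$. Put $\phi=F'(R)$ and $U(\phi)=(RF'-F)/2$. The equations are then $R=2U'(\phi)$ and
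\begin{equation}\label{field}
\mathcal E_{\mu\nu}:=\phi G_{\mu\nu}+Ug_{\mu\nu}-\nabla_\mu\nabla_\nu\phi+g_{\mu\nu}\Box\phi-T_{\mu\nu}=0,
\end{equation}
where $T_{\mu\nu}=(\rho+p)u_\mu u_\nu+pg_{\mu\nu}$. Their trace gives
\begin{equation}\label{box}
\Box\phi=B:=\tfrac13\,(3p-\rho+2\phi U'-4U).
\end{equation}
General relativity is included by setting $\phi\equiv1$, $U\equiv\Lambda$, $B\equiv0$, and omitting $R=2U'$. For any $g$ and $\phi$, and any conserved $T_{\mu\nu}$, the contracted Bianchi identity gives
\begin{equation}\label{bianchi}
\nabla^\mu\mathcal E_{\mu\nu}=(U'-R/2)\nabla_\nu\phi .
\end{equation}

We also need the constraints. Consider a spacelike hypersurface with unit normal $u$, metric $h$, connection $D$, second fundamental form $K_{ij}=\nabla_iu_j$ and mean curvature $\theta=h^{ij}K_{ij}$. Put $\Pi=u(\phi)$. If $u$ is the fluid velocity, the Gauss and Codazzi equations give
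\begin{equation}\label{con}
\begin{split}
\mathcal C&:=\mathcal E(u,u)=\tfrac12\phi\,(R^{h}+\theta^2-K_{ij}K^{ij})-U-D^iD_i\phi+\theta\Pi-\rho,\\
\mathcal C_i&:=\mathcal E(u,\partial_i)=\phi\,(D^jK_{ij}-D_i\theta)-D_i\Pi+K_i{}^jD_j\phi .
\end{split}
\end{equation}
\emph{Vacuum data} are sets $(h,K,\phi,\Pi)$ that satisfy $\mathcal C=\mathcal C_i=0$ with $\rho=0$. In $F(R)$ gravity we require $\phi\in F'(\mathcal J)$, and in general relativity $\phi=1$, $\Pi=0$.

\section{Occurrence of type V singularities}

\subsection{Algebraic Friedmann equations}

\begin{theorem}\label{t1}
A solution of \eqref{alg} has a type V singularity if and only if
\begin{equation}\label{J}
\int_0^{\rho_1}\frac{d\rho}{\mathcal H(\rho)\,|f(\rho)|}<\infty .
\end{equation}
It lies in the future if $Hf<0$ and in the past if $Hf>0$.
\end{theorem}

\begin{proof}
The density is strictly monotone, with $dt=d\rho/(3\kappa Hf)$ and $d\ln a=d\rho/(3\kappa f)$. Hence $\rho=0$ is reached in finite time exactly when \eqref{J} holds. Since $\mathcal H$ is bounded, \eqref{J} implies $I<\infty$, so $a$ has a finite positive limit. The remaining conditions follow from \eqref{E}.
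\end{proof}

An equation of state $f(\rho,H)$ is covered too, by substituting $H=\pm\mathcal H(\rho)$. For $f=A\rho^\alpha$ with $A\neq0$, condition \eqref{E} means $0\le\alpha<1$, and we obtain the following ranges.
\begin{center}
\begin{tabular}{lll}
\hline
Flat FLRW background & $\mathcal H$ as $\rho\to0$ & Type V exactly for\\
\hline
General relativity, $\Lambda=0$ & $\propto\rho^{1/2}$ & $0\le\alpha<1/2$\\
Chern-Simons, lower branch & $\propto\rho^{1/2}$ & $0\le\alpha<1/2$\\
Chern-Simons, upper branch & $\to\xi^{-1/2}$ & $0\le\alpha<1$\\
Asymptotically safe & $\propto\rho^{1/4}$ & $0\le\alpha<3/4$\\
Algebraic $F(R)$ equation \eqref{red} & $\to m/\sqrt{12}$ & $0\le\alpha<1$\\
\hline
\end{tabular}
\end{center}
We note the following.
\begin{itemize}
\item The singularity is strict exactly when $\alpha>0$.
\item The second law in \eqref{two} has $f(0)\ne0$. It gives a non-strict type V singularity in all five cases, for every $\gamma$.
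\item In the asymptotically safe case $|\dot H|\propto\rho^{\alpha-1/2}$, so the curvature also diverges when $\alpha<1/2$.
\item Even \eqref{red} has type V singularities. They occur at $H^2=m^2/12$, whereas the ansatz of \cite{Trivedi} examines a time at which $H$ vanishes or diverges.
\end{itemize}

\subsection{The full $F(R)$ equations}

For flat FLRW metrics with $H\ne0$, the equations are
\begin{equation}\label{flrw}
\dot H=\frac{R}{6}-2H^2,\qquad \dot\phi=\frac{\rho+U}{3H}-\phi H,\qquad \dot\rho=3Hf,
\end{equation}
with $R=2U'(\phi)$. The second is $\mathcal E_{00}=0$, and the spatial equations then follow from \eqref{bianchi}. For $F=R-m^4/R$ with $R>0$ we have $\phi=1+m^4/R^2>1$ and $U=m^2\sqrt{\phi-1}$.

\begin{theorem}\label{t2}
(a) For every $F$ as above, flat FLRW solutions with a type V singularity exist if and only if $I<\infty$. In that case every pair $H_s\ne0$, $R_s\in\mathcal J$ occurs as the limit of $(H,R)$ at such a singularity. The data $(\rho,H,R)$ that lead to these singularities form a nonempty open set.

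(b) Let $F=R-m^4/R$ and $I<\infty$. Take any data $\rho_i\in(0,\rho_1]$, $H_i\ne0$, $R_i>0$, and follow the solution in the time direction in which $\rho$ decreases. It ends after a finite time with $a$, $1/a$, $H$, $\rho$ and $p$ bounded, and at the end it has a type V singularity or $R\to\infty$. Put $\lambda=\exp\big(\frac13\int_0^{\rho_i}d\rho/|f|\big)$. The end is a type V singularity with bounded $R$ whenever
\begin{equation}\label{expl}
\begin{split}
&f<0\quad\text{and}\quad\phi_i>\lambda,\qquad\text{or}\\
&f>0\quad\text{and}\quad 3H_i^2>\max\{R_i/4,\ \rho_i+m^2\sqrt{\lambda\phi_i}\}.
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
(a) The continuity equation gives $d\ln a=d\rho/(3f)$, so a finite positive limit $a_s$ requires $I<\infty$. Suppose $I<\infty$. Then $x=\ln(a/a_s)=\frac13\int_0^\rho d\rho'/f$ defines $\rho(x)$ as a continuous function on a one-sided neighbourhood of $x=0$, with $\rho(0)=0$. The system becomes
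\[
\frac{dH}{dx}=\frac{U'(\phi)}{3H}-2H,\qquad \frac{d\phi}{dx}=\frac{\rho(x)+U(\phi)}{3H^2}-\phi .
\]
The right sides are continuous in $x$, and locally Lipschitz in $(H,\phi)$ for $H\ne0$. We can therefore solve from $x=0$ with data $(H_s,F'(R_s))$. The elapsed time $\int dx/H$ is finite, so $x=0$ is a type V singularity. Openness follows from continuous dependence on initial data.

(b) The constraint $3H(\phi H+\dot\phi)=\rho+U>0$ shows that $H$ never vanishes. By time reversal we take $H>0$. Define
\[
Z=2\phi H+\dot\phi=\phi H+\frac{\rho+U}{3H}.
\]
Differentiating with the help of \eqref{flrw} gives
\begin{equation}\label{mono}
(a^2H)^{\cdot}=\frac{a^2R}{6}>0,\qquad (a\phi)^{\cdot}=\frac{a(\rho+U)}{3H}>0,\qquad \dot Z=U-p-3\phi H^2 .
\end{equation}
Both $\rho$ and $p$ are bounded, because $0<\rho\le\rho_i$.

If $f<0$, we go forward in time and $a_i\le a<\lambda a_i$. The first relation in \eqref{mono} gives $H\ge H_i/\lambda^2$, so the time interval is finite. Next, $\dot\phi\le\lambda^2(\rho_i+m^2\sqrt\phi)/(3H_i)$, so $\phi$ is bounded. Finally $\dot Z\le U-p$, so the positive quantity $Z$ is bounded.

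If $f>0$, we go backward in time and $a_i/\lambda<a\le a_i$. Now \eqref{mono} gives $H\le\lambda^2H_i$ and $\phi\le\lambda\phi_i$. The second bound keeps $R$ above a positive constant. The positive quantity $a^2H$ thus decreases towards the past at a rate bounded away from zero, so the time interval is finite. Since $\dot Z$ is bounded, so is $Z$.

In both cases $H\le\phi H\le Z$, so $H$ and $\dot\phi=Z-2\phi H$ are bounded. Hence $\phi$ has a limit $\phi_*\ge1$. By monotonicity $a$, $\rho$ and $a^2H$ have limits too. If $\phi_*=1$, then $R\to\infty$. If $\phi_*>1$, the inequality $Z\ge U/(3H)$ shows that the limit of $H$ is positive. The solution could then be continued unless $\rho\to0$. This proves the alternative.

It remains to show that \eqref{expl} gives $\phi_*>1$. For $f<0$, the growth of $a\phi$ gives $\phi\ge\phi_i/\lambda>1$. For $f>0$, as long as $H\ge H_i$ and $\phi\ge\phi_i$ we have $R\le R_i<12H^2$ and $\rho+U<3H^2$. Then \eqref{flrw} gives $\dot H<0$ and $\dot\phi<0$. Both inequalities therefore persist towards the past, and $\phi_*\ge\phi_i>1$.
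\end{proof}

This has the following consequences.
\begin{itemize}
\item The model of \cite{Trivedi} has type V singularities for $f=\rho^\alpha$ with any $0\le\alpha<1$, and for the second law in \eqref{two} with any $\gamma$. By \eqref{expl}, they are reached from every initial density in $(0,\rho_1]$.
\item The criterion goes beyond power laws. For $f=\pm\rho\,[\ln(1/\rho)]^b$ with $b>0$, type V singularities occur in $F(R)$ gravity exactly when $b>1$. They never occur in flat general relativistic cosmology with $\Lambda=0$.
\item The other ending, $R\to\infty$, is the curvature singularity already noticed in \cite{CDTT}.
\end{itemize}

\subsection{Existence without symmetry}

We now consider the equations of state
\begin{equation}\label{class}
f(\rho)=\rho^\alpha\,\Gamma(\rho^{\delta_1},\dots,\rho^{\delta_k}),\qquad 0\le\alpha<1,\quad\delta_j>0,
\end{equation}
with $\Gamma$ analytic near the origin and $\Gamma(0)\ne0$. They include both laws in \eqref{two} whenever \eqref{E} holds. Put $\beta=\alpha/(1-\alpha)$ and $\sigma=\operatorname{sgn}\Gamma(0)$. We look for solutions of the form
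\begin{equation}\label{gauge}
g=-N^2dt^2+h_{ij}\,dx^idx^j,\qquad u=N^{-1}\partial_t,\qquad N=\frac{t^\beta n(\rho)}{|f(\rho)|},\qquad \rho=t^{1+\beta}y .
\end{equation}
This is a comoving gauge, and $h_{ij}$ and $y$ are unknown functions of all four coordinates. The time $t>0$ is measured away from the singularity, which may lie in the past or the future.

\begin{theorem}\label{t3}
Consider general relativity with any $\Lambda$, or any $F(R)$ theory of Section 2, with a fluid obeying \eqref{class}. Let $(h_0,K_0,\phi_0,\Pi_0)$ be analytic vacuum data on an analytic $3$-manifold $\Sigma$, with $\sigma\theta_0>0$ everywhere. Then near $\{0\}\times\Sigma$ there is a solution of the form \eqref{gauge} with these properties.
\begin{enumerate}
\item[(i)] The fields $h,K,\phi,\Pi$ and $y>0$ are analytic in $x$ and continuous for $t\ge0$, and the first four take the given values at $t=0$. The solution is unique with this property.
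\item[(ii)] The metric and its Riemann tensor extend continuously to $t=0$, where the metric is nondegenerate. Every flow line has a type V singularity there, which is strict if $\alpha>0$. In terms of the proper time $\tau$ from the singularity,
\begin{equation}\label{pole}
w=-\frac{1+o(1)}{(1-\alpha)\,\theta_0(x)\,\tau}.
\end{equation}
\item[(iii)] If $1/(1-\alpha)$ is an integer and $\Gamma$ is an analytic function of $\rho$, the singularity is smooth.
\end{enumerate}
\end{theorem}

The constraints are invariant under $(K,\Pi)\to(-K,-\Pi)$. On a connected $\Sigma$, the sign condition therefore only fixes the direction of $t$, and the real hypothesis is $\theta_0\ne0$.

We use the Fuchsian theorem of Kichenassamy and Rendall \cite{KR}, in the following special case of \cite[Theorem 4.2 and Remark 4.1]{AR}. Call a function \emph{admissible} if it is continuous for $t\ge0$, holomorphic in its other arguments on a complex neighbourhood of the values considered, and analytic in all arguments for $t>0$.
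\begin{quote}
Let $M$ be a constant diagonal matrix with nonnegative entries, let $\epsilon>0$, and let $\Phi$ be admissible. Near $t=0$ and any given $x$, the system
\begin{equation}\label{fuchs}
t\partial_tv+Mv=t^\epsilon\,\Phi(t,x,v,\partial_xv)
\end{equation}
has exactly one solution that is continuous in $t$, analytic in $x$, and tends to zero as $t\to0$. Its spatial derivatives of all orders also tend to zero, and it is analytic for $t>0$.
\end{quote}
This method was applied to big bang singularities with fluids in \cite{AR,HS}. What makes it work here is the choice of variables \eqref{gauge}, which absorbs the divergence of $dp/d\rho$.

\begin{proof}[Proof of Theorem \ref{t3}]
\emph{Step 1: the fluid equations.} The acceleration of $u$ is $D_i\ln N$. From \eqref{I} and \eqref{gauge},
\[
D_i\ln N=-\frac{(1+f')D_i\rho}{f}=-\frac{D_ip}{\rho+p},
\]
so the Euler equation holds identically. The energy equation $\partial_t\rho=N\theta f$ becomes
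\begin{equation}\label{y}
t\partial_ty+(1+\beta)\,y=\sigma n\theta .
\end{equation}
Put $y_0=\sigma\theta_0/(1+\beta)=(1-\alpha)|\theta_0|>0$. We have
\[
\rho^\alpha=t^\beta y^\alpha,\qquad\rho^{1-\alpha}=t\,y^{1-\alpha},\qquad\rho^{\delta_j}=t^{(1+\beta)\delta_j}y^{\delta_j}.
\]
Integrating the series of $1/\Gamma$ term by term shows that $\ln n$ is $\rho^{1-\alpha}$ times an analytic function of the $\rho^{\delta_j}$. Hence, for $y$ near $y_0$, the quantities
\[
\rho,\qquad p,\qquad \frac{n-1}{t},\qquad N=\frac{n}{\sigma y^\alpha\Gamma}
\]
are admissible functions of $(t,y)$. At $t=0$ the lapse is $N_0=1/(y_0^\alpha|\Gamma(0)|)>0$.

\emph{Step 2: the gravitational evolution.} We impose $\Box\phi=B$ and the spatial components of $\mathcal E_{\mu\nu}-\frac12g_{\mu\nu}\operatorname{tr}\mathcal E=0$. Their $3+1$ form is
\begin{equation}\label{evol}
\begin{split}
\partial_th_{ij}&=2NK_{ij},\qquad\partial_t\phi=N\Pi,\\
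\partial_tK_{ij}&=D_iD_jN-N\big(R^h_{ij}+\theta K_{ij}-2K_{ik}K^k{}_j\big)\\
&\quad+\frac N\phi\Big[D_iD_j\phi-\Pi K_{ij}+\Big(U+\frac{B+\rho-p}{2}\Big)h_{ij}\Big],\\
\partial_t\Pi&=D^iN\,D_i\phi+N\big(D^iD_i\phi-\theta\Pi-B\big).
\end{split}
\end{equation}
In general relativity the equations for $\phi$ and $\Pi$ are dropped. Write $q=(h,\phi)$ and $P=(K,\Pi)$. By Step 1, the system \eqref{evol} has the form
\begin{equation}\label{short}
\partial_tq=\Phi_1(t,P,y),\qquad
\partial_tP=\Phi_2(t,q,\partial_xq,\partial_x^2q,P,y,\partial_xy,\partial_x^2y),
\end{equation}
with $\Phi_1$ and $\Phi_2$ admissible.

\emph{Step 3: the Fuchsian system.} Work in a chart and set
\[
q=q_0+t^{2/3}Q,\qquad P=P_0+t^{2/3}V,\qquad y=y_0+t^{1/3}Y .
\]
Since $\theta=h^{ij}K_{ij}$ contains no derivatives,
\[
\sigma(n\theta-\theta_0)=\sigma(n-1)\theta+\sigma(\theta-\theta_0)=t^{2/3}\,\Phi_3(t,x,Q,V,Y)
\]
with $\Phi_3$ admissible. Equations \eqref{short} and \eqref{y} become
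\begin{equation}\label{QVY}
\begin{split}
(t\partial_t+\tfrac23)Q&=t^{1/3}\Phi_1,\qquad (t\partial_t+\tfrac23)V=t^{1/3}\Phi_2,\\
(t\partial_t+\beta+\tfrac43)Y&=t^{1/3}\Phi_3 .
\end{split}
\end{equation}
Only $\Phi_2$ contains spatial derivatives of the unknowns, and only those of $Q$ and $Y$.

Introduce new unknowns $Q_i$ and $Y_i$. In $\Phi_2$, replace $\partial_iQ$ and $\partial_j\partial_iQ$ by $Q_i$ and $\partial_jQ_i$, and do the same for $Y$. Add the equations
\begin{equation}\label{QiYi}
(t\partial_t+\tfrac23)Q_i=t^{1/3}\frac{d\Phi_1}{dx^i},\qquad
(t\partial_t+\beta+\tfrac43)Y_i=t^{1/3}\frac{d\Phi_3}{dx^i},
\end{equation}
where the total derivatives are expanded by the chain rule in terms of $\partial_iQ$, $\partial_iV$ and $\partial_iY$. The system \eqref{QVY}, \eqref{QiYi} is of the form \eqref{fuchs} with $\epsilon=1/3$. It therefore has a unique solution tending to zero.

The differences $Q_i-\partial_iQ$ and $Y_i-\partial_iY$ tend to zero as $t\to0$, and each is annihilated by an operator $t\partial_t+c$ with $c>0$. They must vanish. We have thus solved \eqref{y} and \eqref{evol}.

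Conversely, take any solution with property (i). Boundedness of $y$ and \eqref{y} give
\begin{equation}\label{avg}
y(t,x)=\sigma\int_0^1z^\beta\,(n\theta)(zt,x)\,dz .
\end{equation}
By \eqref{short} and \eqref{avg}, the differences $q-q_0$, $P-P_0$ and $y-y_0$ are $O(t)$, together with their spatial derivatives. The solution therefore coincides with the one just found. The equations are covariant under changes of spatial coordinates, so the local solutions agree on overlaps and patch together over $\Sigma$.

\emph{Step 4: the constraints.} The equations imposed so far say that $\mathcal E_{ij}=\frac12h_{ij}\operatorname{tr}\mathcal E$. Taking the trace gives $\operatorname{tr}\mathcal E=2\mathcal C$ and $\mathcal E_{ij}=\mathcal Ch_{ij}$. In $F(R)$ gravity, $\Box\phi=B$ also gives $\operatorname{tr}\mathcal E=\phi(2U'-R)$. The fluid is conserved by Step 1, so \eqref{bianchi} becomes
\[
\nabla^\mu\mathcal E_{\mu\nu}=\mathcal C\,\nabla_\nu\ln\phi .
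\]
This also holds in general relativity, where both sides vanish. Its normal and tangential parts are
\begin{align*}
N^{-1}\partial_t\mathcal C&=D^i\mathcal C_i+2\,\mathcal C_iD^i\ln N-(2\theta+\Pi/\phi)\,\mathcal C,\\
N^{-1}\partial_t\mathcal C_i&=D_i\mathcal C+(2D_i\ln N-D_i\ln\phi)\,\mathcal C-\theta\,\mathcal C_i .
\end{align*}
After multiplication by $tN$, this is a linear homogeneous system of the form \eqref{fuchs} with $M=0$ and $\epsilon=1$. By \eqref{con}, $\mathcal C$ and $\mathcal C_i$ tend to zero as $t\to0$, since the data are vacuum data and $\rho\to0$. By uniqueness they vanish identically. Hence $\mathcal E_{\mu\nu}=0$, and in $F(R)$ gravity also $R=2U'(\phi)$. This proves (i).

\emph{Step 5: behaviour at $t=0$.} The Riemann tensor is built from $h$, $K$, $N$, their spatial derivatives, and $\partial_tK$. All of these extend continuously to $t=0$, and $N_0>0$. Moreover
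\[
\tau=N_0t\,(1+o(1)),\qquad w=-1-\frac{\Gamma}{t\,y^{1-\alpha}} .
\]
Thus $w\tau\to-\sigma/y_0$, which is \eqref{pole}. Since $f=t^\beta y^\alpha\Gamma$, the pressure has a finite limit, which is zero if $\alpha>0$. This proves (ii).

Under the hypotheses of (iii), $\beta$ is an integer and the functions in Step 1 are analytic at $t=0$. Say that a field is $C^r$ if it and all its spatial derivatives have $r$ time derivatives continuous up to $t=0$. Suppose that $q,P,y$ are $C^r$. Then $q$ and $P$ are $C^{r+1}$ by \eqref{short}, and $n\theta=\theta+t\chi$ with $\chi$ of class $C^r$. In \eqref{avg}, the term $\theta$ contributes a $C^{r+1}$ function. The term $t\chi$ contributes $\sigma t^{-1-\beta}\int_0^ts^{1+\beta}\chi(s)\,ds$, whose time derivative is
\[
\sigma\chi(t)-\sigma(1+\beta)\int_0^1z^{1+\beta}\chi(zt)\,dz .
\]
This is $C^r$, so $y$ is $C^{r+1}$. Induction from $r=0$ proves (iii).
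\end{proof}

We draw three conclusions.
\begin{itemize}
\item Any analytic spacelike hypersurface with nonvanishing mean curvature, in any analytic vacuum solution, provides data. For $F=R-m^4/R$ one may take $\phi_0=4/3$, $\Pi_0=0$ and any such hypersurface in an Einstein space with $\Lambda=\sqrt3\,m^2/4$.
\item For $f=A\rho^\alpha$, every exponent $0\le\alpha<1$ allowed by \eqref{E} occurs, even in general relativity with $\Lambda=0$. The bound $\alpha<1/2$ in the table arises only because the flat Friedmann equation forces the expansion to vanish together with $\rho$.
\item For $\alpha=\frac12,\frac23,\frac34,\dots$ these singularities are strict and smooth. They are thus $w$-singularities in the narrow sense of \cite{DD,FJ}, with no derivative of the metric diverging.
\end{itemize}

\subsection{Necessary conditions without symmetry}

The solutions of Theorem \ref{t3} are irrotational and the fluid is orthogonal to the singularity. We now show that, for strict singularities, these features are forced.

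Let $\Sigma$ be the boundary of a spacetime region in which $g$ and $u$ are smooth, $\rho$ is $C^1$ with $0<\rho\le\rho_1$, and $\nabla^\mu T_{\mu\nu}=0$. We call $\Sigma$ a \emph{regular type V hypersurface} if
\begin{itemize}
\item $g$ extends to $\Sigma$ as a $C^1$ Lorentzian metric;
\item $u$ extends as a $C^1$ unit vector field transverse to $\Sigma$;
\item $\rho$ extends continuously, with value zero.
\end{itemize}
This expresses the usual idea that a weak singularity does not distort comoving bodies without bound. We do not assume that $\Sigma$ is spacelike, and $f$ is again any function satisfying \eqref{E}.

\begin{theorem}\label{t4}
Let $\Sigma$ be a regular type V hypersurface. Then, independently of the gravitational field equations:
\begin{enumerate}
\item[(i)] $I<\infty$.
\item[(ii)] If $p\to0$ on $\Sigma$, the vorticity vanishes along every flow line that ends on $\Sigma$, and $u$ is orthogonal to $\Sigma$. In particular $\Sigma$ is spacelike.
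\end{enumerate}
If, in case (ii), $g$ and $\phi$ solve \eqref{field} and extend to $\Sigma$ as $C^2$ fields, they induce vacuum data on $\Sigma$.
\end{theorem}

\begin{proof}
As $T_{\mu\nu}$ is even in $u$, we may take $u$ to point inward. Its flow identifies a neighbourhood of any point of $\Sigma$ with $[0,\tau_1)\times O$ by a $C^1$ diffeomorphism, where $O\subset\Sigma$ is a ball.

(i) Along a flow line $d\rho/d\tau=f\,\nabla_\mu u^\mu$, and $\nabla_\mu u^\mu$ is bounded. Hence $\int d\rho/|f|$ converges.

(ii) Put $\eta=|f|/n$ and $\varpi_\mu=\eta u_\mu$. Since $d\ln\eta=dp/(\rho+p)$, the Euler equation is equivalent to
\[
u^\mu(\nabla_\mu\varpi_\nu-\nabla_\nu\varpi_\mu)=0 .
\]
It follows that $d\varpi$ is invariant under the flow. By Stokes' theorem, the circulation $\oint\varpi$ does not change when a closed curve slides along the flow lines. This is Kelvin's theorem.

On approach to $\Sigma$ we have $n\to1$ and $f\to0$, so $\varpi$ extends continuously by zero. Slide any closed curve in $(0,\tau_1)\times O$ to the level $\{\tau\}\times O$, and let $\tau\to0$. Its coordinate length stays bounded, while $\varpi\to0$ uniformly along it. Its circulation is therefore zero. Thus $\varpi=d\psi$ for some function $\psi$. So $d\varpi=0$ near $\Sigma$, and by invariance along the whole of each flow line. The vorticity is the spatial projection of $d\varpi/(2\eta)$, so it vanishes.

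The function $\psi$ extends to $O$ as a $C^1$ function with $d\psi=0$ there, so we can normalize it by $\psi=0$ on $O$. Since $u(\psi)=-\eta<0$, we have $\psi<0$ for $\tau>0$. Suppose that a vector $X$ tangent to $\Sigma$ at a point of $O$ has $g(u,X)\ne0$. Extend $X$ smoothly and put $W=X+g(u,X)u$. This $C^1$ field is orthogonal to $u$, so $W(\psi)=0$, and it is transverse to $\Sigma$ at that point. An integral curve of $W$ or $-W$ then enters the region $\tau>0$ with $\psi=0$, a contradiction. Hence $u$ is orthogonal to $\Sigma$.

Finally, $T(u,u)=\rho\to0$, and $T(u,X)=0$ for $X$ orthogonal to $u$. The corresponding components of \eqref{field} tend to the vacuum constraints on $\Sigma$.
\end{proof}

Kelvin's theorem is classical, and an analogous irrotationality result is known for isotropic big bang singularities (see \cite{ES}). For type V singularities it has two implications.
\begin{itemize}
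\item A flow line with nonzero vorticity, however small, cannot end on a strict regular type V hypersurface. The stability found in Theorem \ref{t2}(a) therefore does not extend to rotating perturbations when $p\to0$.
\item For strict singularities, Theorems \ref{t3} and \ref{t4} match. The data on the singular hypersurface must be vacuum data, and for the laws \eqref{class} all analytic vacuum data with $\theta_0\ne0$ occur.
\end{itemize}

\section{Concluding remarks}

We have replaced occurrence conditions based on an assumed scale factor by conditions derived from the equations of motion. For algebraic Friedmann equations the condition is \eqref{J}, which gives the thresholds $1/2$, $3/4$ and $1$ for power laws. For $F(R)$ gravity it is $\int_0d\rho/|f|<\infty$, so that theory admits type V singularities for a wider class of fluids than flat general relativistic cosmology with $\Lambda=0$ does. The suggestion in \cite{Trivedi} that the equation of state matters more than the background can now be made precise. In FLRW models the background enters the criterion only through the rate, if any, at which the expansion vanishes with the density.

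Without symmetry, type V singularities form a family parametrized by analytic vacuum data with nonvanishing mean curvature, and $w$ has the simple pole \eqref{pole} in every theory considered. The strict regular ones are nevertheless special, because they require an exactly irrotational fluid.

Some questions remain. Our construction needs analytic data and $\theta_0\ne0$. Theorem \ref{t4} excludes a strict regular type V ending for a rotating fluid, but does not say what happens instead. We have also treated the Chern-Simons and asymptotically safe backgrounds only through their Friedmann equations, and extending Theorem \ref{t3} to them would require a choice of covariant field equations.

\end{document}
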